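\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{nonumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Flowing funnels in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that flowing black funnels exist in four dimensions.
These are stationary vacuum black holes, with negative cosmological constant,
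whose event horizon conducts heat and is not a Killing horizon.
Our solutions are exact. One family joins any number of heat reservoirs at
arbitrary temperatures, another feeds a smooth black hole on the conformal boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

We construct the stationary black holes that were proposed by
Hubeny, Marolf and Rangamani (HMR) \cite{hmr} and are now called flowing funnels.
A funnel is a black hole whose connected horizon extends to infinity in two or
more places. If these places are kept at different temperatures, then heat should
flow steadily along the horizon, and the horizon should not be a Killing horizon.
Hawking's rigidity theorem \cite{hawking} does not apply, since the horizon has
noncompact sections. In four dimensions, the case for such solutions
has rested on numerics and formal expansions.

The equation is $\Ric = -3g$, and Newton's constant is one.
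We use Robinson-Trautman (RT) metrics, for which the Einstein equations reduce to
one equation of fourth order for a metric on a surface.
In the simplest stationary case it says that the Gauss curvature is harmonic.
On a closed surface the curvature is then constant.
On a surface with boundary it can be prescribed at the boundary,
where it plays the role of minus a squared temperature.

\begin{theorem}[The funnel of a bordered surface]\label{thm:main}
Let $\overline\Sigma$ be a compact connected Riemann surface with boundary circles
$C_1,\ldots,C_N$, where $N \geq 2$. Let $T_1,\ldots,T_N > 0$ be not all equal,
and let $K$ be the harmonic function that equals $-(2\pi T_j)^2$ on $C_j$.
Then the interior $\Sigma$ has a complete conformal metric $\gamma$ with Gauss
curvature $K$, for which
\[
  g \;=\; -(r^2+K)\,dv^2 + 2\,dv\,dr + r^2\gamma
\]
is a stationary solution to $\Ric = -3g$ on $\R_v \times (0,\infty)_r \times \Sigma$
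with these properties:
\begin{itemize}
\item[(a)] On the $j$-th end, $g$ is asymptotic to a static hyperbolic black hole
of temperature $T_j$.
\item[(b)] The event horizon is a Lipschitz graph over $\R \times \Sigma$,
hence connected. On each end it tends to the horizon of the black hole in (a).
\item[(c)] No open subset of the event horizon is a Killing horizon.
\item[(d)] Heat leaves the $i$-th end at the rate
\[
  Q_i \;=\; \tfrac{\pi}{4} \textstyle\sum_{j \neq i} c_{ij}\,(T_i^2 - T_j^2)
\]
where the numbers $c_{ij} = c_{ji} > 0$ depend only on $\overline\Sigma$.
\end{itemize}
\end{theorem}

There is no restriction on the temperature differences, the genus, or the number of ends.
The theorem is the case $m=0$ of a construction with a mass parameter $m \geq 0$.
Table \ref{table:dict} matches our objects with those of the holographic literature.

\begin{table}
\centering
\begin{tabular}{|c|c|}
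\hline
notation used here & name in the holographic literature\\
\hline
$-dv^2 + \gamma$ & boundary metric in the ultrastatic frame\\
an end of $\Sigma$ & heat reservoir\\
$m=0$, respectively $m>0$ & tuned, respectively detuned funnel\\
$m \to \infty$ & fluid limit\\
$\nabla K/16\pi$ & heat current\\
$-\nabla R/4$, for the horizon $r = R$ & entropy current\\
\hline
\end{tabular}
\caption{Terminology, for comparison with \cite{fms}.
In \cite{fms} each reservoir is also read, in another conformal frame,
as a black hole on the boundary. On this see Remark \ref{rem:frame}.}
\label{table:dict}
\end{table}

Stationary RT metrics and their causal curves are in Section \ref{sec:rt},
and an informal motivation is in Section \ref{sec:mot}.
The metric $\gamma$ is constructed in Section \ref{sec:surf},
the event horizon in Section \ref{sec:hor}.
Sections \ref{sec:two} and \ref{sec:one} contain the two further results stated below.
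The facts about RT metrics that we quote are reviewed in Appendix \ref{app:rt}.

The closest earlier work is that of Fischetti, Marolf and Santos (FMS) \cite{fms},
who found four-dimensional funnels between two reservoirs numerically,
and computed their conductivity in the fluid limit.
Other numerical flows are in \cite{fw,santos},
and an expansion in large dimension is in \cite{lsw}. See also the review \cite{mrw}.
Exact funnels are known in three dimensions \cite{fm}, where they are locally
anti-de Sitter and produce no entropy, and in equilibrium, from the C-metric \cite{hmrc}.
Emparan and Mart\'inez \cite{em} describe exactly how a black string, in dimension
at least five, flows into a horizon of infinite size.
We know of no published exact solution or existence proof for a dissipative funnel
in four dimensions.

The local form of our metrics is classical \cite{rt,exact}, and so is the condition of
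harmonic curvature. Reductions of the RT equation to ordinary differential equations
are studied in \cite{hp,nt}.
The boundary stress tensor of RT metrics was computed in \cite{dfr,bs},
its interpretation in terms of a heat current is in \cite{cpps}, and self-similar RT
solutions were applied to equilibration in \cite{bsw}.
What we add is global: complete stationary solutions out of equilibrium,
and the determination of their event horizons.

HMR asked how the heat flow on the boundary is related to the horizon generators,
and how it can be compatible with the Raychaudhuri equation.
FMS stated the following expectation, and supported it numerically \cite{fms}:
\begin{quote}{\footnotesize
This suggests that the horizon generators have positive expansion (though of course
tending to zero in the far future), so that they caustic at finite affine parameter
in the past. It is natural to expect this caustic to occur at a singular past horizon [...]}
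\end{quote}
For an annulus we answer these questions.

\begin{nonumtheorem}[Two reservoirs - informal version of Theorem \ref{thm:two}]
The horizon is smooth, and its generators run from the hot end to the cold end.
They have positive expansion, and they start at a curvature singularity at finite
affine parameter. One quarter of the rate at which area is produced equals
$Q/T_{\mathrm{cold}} - Q/T_{\mathrm{hot}}$, where $Q$ is the heat flux.
\end{nonumtheorem}

The original proposal of HMR has one black hole on the conformal boundary,
immersed in a plasma. We obtain such funnels from a second family of RT metrics.

\begin{nonumtheorem}[One boundary black hole - informal version of Theorem \ref{thm:one}]
There are real analytic flowing funnels that connect a planar black brane to a
nondegenerate boundary black hole, which absorbs heat.
Every ratio $0 < T_{\mathrm{black\ hole}}/T_{\mathrm{brane}} < 1$ occurs.
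\end{nonumtheorem}

In all three theorems the boundary metric is part of the solution.
Two things are not done here:
\begin{itemize}
\item Funnels for an arbitrarily prescribed boundary metric,
such as the Schwarzschild metric used in \cite{santos}.
\item Funnels in which a boundary black hole with a smooth horizon emits heat.
The sources in Theorem \ref{thm:main} are asymptotically hyperbolic reservoirs,
and the black hole in Theorem \ref{thm:one} is a sink.
\end{itemize}

\section{Stationary Robinson-Trautman metrics}\label{sec:rt}

Unless indicated otherwise, $\nabla$, $\Delta$, $\dv$ and $|\cdot|$ refer to
the metric $\gamma$ on a surface. The Laplacian is $\Delta = \dv \nabla$.

\begin{definition}[Stationary data and their spacetime]\label{def:data}
Stationary data consist of a Riemannian surface $(\Sigma,\gamma)$ with Gauss curvature $K$,
a conformal Killing field $X$ on $\Sigma$, and a constant $m \geq 0$, subject to
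\begin{equation}\label{eq:rt}
  \Delta K + 6m \dv X \;=\; 0
\end{equation}
Their spacetime is $M = \R_v \times (0,\infty)_r \times \Sigma$ with
\begin{equation}\label{eq:g}
\begin{aligned}
  g &\;=\; -A\,dv^2 + 2\,dv\,dr + r^2\,\gamma(dx - X dv,\,dx - X dv)\\
  A &\;=\; r^2 - r \dv X + K - 2m/r
\end{aligned}
\end{equation}
where $x$ denotes the point in $\Sigma$. The null vector $-\p_r$ is future directed.
\end{definition}

The vector field $\p_v$ is Killing. With $z = 1/r$, the metric $z^2 g$ extends smoothly
to the conformal boundary $\I = \{z=0\}$, on which it induces
\[
  b \;=\; -dv^2 + \gamma(dx - X dv,\,dx - X dv)
\]

\begin{lemma}[Einstein equations and heat current]\label{lem:einstein}
The metric \eqref{eq:g} satisfies $\Ric = -3g$.
If $X=0$, then the energy current on $\I$, measured by the static observers $\p_v$, is
$q = \nabla K/16\pi$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:rt}.
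\end{proof}

\begin{definition}[Exterior and event horizon]
Let $\I_0 \subset \I$ be an open set that is invariant under $\p_v$.
The exterior $D \subset M$ consists of the points from which a future directed,
piecewise $C^1$ causal curve runs through $M$ to an endpoint on $\I_0$.
The event horizon $\Hor$ is the boundary of $D$ in $M$.
\end{definition}

All our statements about causality follow from one inequality.

\begin{lemma}[Causal vectors]\label{lem:causal}
A future directed causal vector $(\dot v,\dot r,\dot x)$ satisfies $\dot v \geq 0$
and, for every covector $\alpha$ on $\Sigma$,
\begin{equation}\label{eq:causal}
  \dot r - \alpha(\dot x) \;\leq\; \tfrac12 \big(A - 2\alpha(X) + r^{-2}|\alpha|^2\big)\,\dot v
\end{equation}
Equality holds for the null vector with $\dot v = 1$ and $\dot x = X - r^{-2}\alpha^\sharp$.
\end{lemma}
\begin{proof}
The inner product with $-\p_r$ is $-\dot v$, so $\dot v \geq 0$.
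With $w = \dot x - \dot v X$, the vector is causal iff
$2\dot v \dot r \leq A\dot v^2 - r^2|w|^2$.
If $\dot v = 0$ then it is a positive multiple of $-\p_r$, and \eqref{eq:causal} holds.
If $\dot v > 0$, divide by $2\dot v$ and use
\[
  -\frac{r^2|w|^2}{2\dot v} - \alpha(w) \;\leq\; \frac{\dot v\,|\alpha|^2}{2r^2}
\]
which is an equality for $w = -\dot v\, r^{-2}\alpha^\sharp$.
\end{proof}

A Killing horizon is a smooth null hypersurface whose generators are tangent to a
nontrivial Killing field. We only use that its null second fundamental form vanishes.

\begin{lemma}[Null graphs]\label{lem:null}
Let $R>0$ be a smooth function on an open subset of $\Sigma$, and set
\[
  H(r,x) \;=\; A - 2X(R) + r^{-2}|dR|^2
\]
The graph $r = R(x)$ is null iff $H(R(x),x)=0$. In that case:
\begin{itemize}
\item The sections $v = \mathrm{const}$ have the metric $h = R^2\gamma$.
\item The generator $\ell$ with $\ell(v)=1$ projects to the vector field
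$Y = X - R^{-2}\nabla R$.
\item The null second fundamental form is $\frac12 \Lie_Y h$.
\item We have $\nabla^g_\ell \ell = k\ell$ with $k = \frac12 \p_r H$.
\end{itemize}
\end{lemma}
\begin{proof}
The inverse metric is $2(\p_v+X)\,\p_r + A\,\p_r^2 + r^{-2}\gamma^{-1}$.
Hence the $g$-gradient $\ell$ of $r-R$ has $g(\ell,\ell) = H$ and $\ell(v)=1$,
and on the graph it projects to $Y$.
The flow of $\ell$ maps sections to sections and covers the flow of $Y$.
All sections have the metric $h$, which gives the third claim.
Finally, $\nabla^g_\ell \ell$ is the $g$-gradient of $H/2$,
and $dH = \p_r H\, d(r-R)$ along the graph because $H$ vanishes there.
\end{proof}

\section{The funnels, informal motivation}\label{sec:mot}

One can arrive at Theorem \ref{thm:main} in several ways.
\begin{itemize}
\item \emph{Hydrodynamic motivation: A derivative expansion terminates.}
In the fluid/gravity correspondence \cite{bhmr} one lets the parameters of a black hole
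vary from point to point, and corrects the error by an infinite series.
The metric \eqref{eq:g} with $X=0$ is a static black hole in which
the curvature of the horizon varies from point to point.
It needs no corrections, and \eqref{eq:rt} is the conservation of heat.
\item \emph{Thermodynamic motivation: Curvature sets the temperature.}
The massless black hole over a surface of constant curvature $-\kappa^2$ has temperature
$\kappa/2\pi$. Two temperatures call for a surface whose ends have different curvatures.
\item \emph{Conformal motivation: The equation factors.}
In two dimensions, being harmonic depends only on the conformal structure.
So the fourth order equation $\Delta K = 0$ splits into a linear Dirichlet problem
for $K$ and the problem of prescribing a negative curvature.
The maximum principle solves both, for data of any size.
\end{itemize}

\section{Surfaces with harmonic curvature}\label{sec:surf}

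\begin{definition}[Reservoir data]\label{def:res}
These are a surface $\overline\Sigma$ as in Theorem \ref{thm:main},
numbers $\kappa_1,\ldots,\kappa_N > 0$ that are not all equal, and $m \geq 0$.
We denote by $K$ the harmonic function with $K = -\kappa_j^2$ on $C_j$.
\end{definition}

The function $K$ is negative and smooth on $\overline\Sigma$.
Let $\gamma_0$ be the complete conformal metric of curvature $-1$ on $\Sigma$,
and let $\rho$ be a smooth boundary defining function.
Recall that $\rho^2\gamma_0$ extends to a smooth metric on $\overline\Sigma$.
The next lemma is the usual barrier argument for prescribed negative curvature,
compare \cite{am}.

\begin{lemma}[The metric $\gamma$]\label{lem:gamma}
There is a unique $\psi \in C^\infty(\Sigma)$, tending to zero at the boundary, such that
\[
  \gamma \;=\; |K|^{-1} e^{2\psi}\gamma_0
\]
has Gauss curvature $K$.
The function $\psi$ and all its $\gamma_0$-covariant derivatives are $O(\rho)$.
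In particular $\gamma$ is complete.
\end{lemma}
\begin{proof}
The metric $e^{2\varphi}\gamma_0$ has curvature $-e^{-2\varphi}(1+\Delta_0\varphi)$.
Since $K$ is harmonic we have $\Delta_0 \log|K| = -K^{-2}|dK|_0^2$.
So the equation for $\psi$ is
\begin{equation}\label{eq:psi}
  \Delta_0 \psi \;=\; e^{2\psi} - 1 - \eta
  \qquad\text{with}\qquad
  \eta = \tfrac12 K^{-2}|dK|_0^2
\end{equation}
Here $\eta \geq 0$, and $\eta$ is $O(\rho^2)$ with all covariant derivatives.
The zero function is a subsolution.
Let $w$ solve $\overline\Delta w = -1$ with zero boundary values, for the metric
$\rho^2\gamma_0$. Then $\Delta_0 w \leq 0$, and $w$ is comparable to $\rho$ by the Hopf lemma.
If the constant $a$ is so large that $2aw \geq \eta$, then $aw$ is a supersolution.
The method of sub- and supersolutions, on an exhaustion of $\Sigma$, gives a solution
with $0 \leq \psi \leq aw$.
Interior estimates on unit balls of the universal cover bound the derivatives.
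Uniqueness holds by the maximum principle, as the right hand side of \eqref{eq:psi}
increases with $\psi$.
\end{proof}

Therefore $(\Sigma,\gamma,0,m)$ are stationary data, with $A = r^2 + K - 2m/r$.
This function is strictly increasing in $r$ and has one positive root $r_\ast(x)$.
Let $r_j$ be the value of $r_\ast$ on $C_j$. On the $j$-th end,
the tensors $K + \kappa_j^2$ and $\gamma - \kappa_j^{-2}\gamma_0$ are $O(\rho)$
with all covariant derivatives. In this sense $g$ is asymptotic to
\begin{equation}\label{eq:kottler}
  -(r^2 - \kappa_j^2 - 2m/r)\,dv^2 + 2\,dv\,dr + r^2\kappa_j^{-2}\gamma_0
\end{equation}
This is the static hyperbolic black hole with horizon $r = r_j$ and temperature
\[
  T_j \;=\; \tfrac{1}{4\pi}\,\p_r A(r_j) \;=\; \tfrac{1}{2\pi}\,(r_j + m/r_j^2)
\]
Note that $r_j^3 > 2m$. Hence $r_j$ and $T_j$ increase strictly with $\kappa_j$.
For $m=0$ we have $r_j = \kappa_j = 2\pi T_j$.

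\begin{lemma}[The conduction law]\label{lem:heat}
Let $\omega_j$ be the harmonic function that is $1$ on $C_j$ and $0$ on the other circles,
and set $c_{ij} = -\int_\Sigma d\omega_i \wedge {\ast} d\omega_j$.
Then $c_{ij} = c_{ji} > 0$ for $i \neq j$, and heat leaves the $i$-th end at the rate
\[
  Q_i \;=\; \tfrac{1}{16\pi}\textstyle\sum_{j \neq i} c_{ij}\,(\kappa_i^2 - \kappa_j^2)
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:einstein}, the heat flux through a curve is the flux of $\nabla K/16\pi$.
It is conformally invariant and depends only on the homology class of the curve.
Thus $16\pi Q_i = -\oint_{C_i} \p_\nu K$, with $\nu$ the outward normal for a smooth
conformal metric on $\overline\Sigma$.
Green's formula gives $c_{ij} = -\oint_{C_i}\p_\nu \omega_j$,
which is positive by the Hopf lemma.
Now use $K + \kappa_i^2 = \sum_{j \neq i}(\kappa_i^2 - \kappa_j^2)\,\omega_j$.
\end{proof}

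\begin{remark}\label{rem:frame}
The static metric $\rho^2 b$ has a horizon at $C_j$, with surface gravity $\kappa_j$.
For $m=0$ its Hawking temperature is $T_j$, which is the tuned case of \cite{fms}.
We do not claim that $\rho^2 b$ is smooth across this horizon.
Smoothness would require $K + \kappa_j^2 = O(\rho^2)$, and this fails if $Q_j \neq 0$.
The boundary horizon in Section \ref{sec:one} is real analytic.
\end{remark}

\section{The event horizon}\label{sec:hor}

In this section and the next, the spacetime comes from reservoir data, and $\I_0 = \I$.
Set $r_{\min} = \min_j r_j$ and $\kappa_{\max} = \max_j \kappa_j$.

\begin{lemma}[The horizon is a graph]\label{lem:graph}
There is a Lipschitz function $R$ on $\Sigma$ such that $\Hor = \{r = R(x)\}$.
It satisfies $r_{\min} \leq R \leq r_\ast$, and $R \to r_j$ on the $j$-th end.
\end{lemma}
\begin{proof}
The exterior $D$ is invariant under $\p_v$. Since $-\p_r$ is future directed and causal,
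a point of $D$ stays in $D$ when $r$ is increased. With
\[
  R(x) \;=\; \inf\{r \mid (0,r,x) \in D\}
\]
we therefore have $\{r > R\} \subset D \subset \{r \geq R\}$.
So $\Hor$ is the graph of $R$, once we know that $R$ is continuous.

If $r > r_\ast(x)$, then the null curve with $\dot v = 1$, $\dot x = 0$, $\dot r = A/2$
reaches $r = \infty$ at finite $v$. Hence $R \leq r_\ast$.
In the region $r \leq r_{\min}$ we have $A \leq 0$, so $\dot r \leq 0$ there by
\eqref{eq:causal} with $\alpha = 0$. Hence $R \geq r_{\min}$.

In the region $r \geq r_{\min}$ we have $A \geq -\kappa_{\max}^2$. There, every curve with
\[
  \dot v = 1 \qquad \dot r = -\kappa_{\max}^2 \qquad r|\dot x| = \kappa_{\max}
\]
is causal. Along it, $\log r$ drops by $\kappa_{\max}$ per unit of length in $\Sigma$.
Use such a curve over a shortest path from $x$ to $x'$, arriving above $R(x')$.
This gives
\[
  \log R(x) \;\leq\; \log R(x') + \kappa_{\max}\,\mathrm{dist}(x,x')
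\]
As $R$ is bounded, it is Lipschitz.

It remains to bound $R$ from below on the $j$-th end. Fix $0 < r' < r_j$.
There are $\delta > 0$ and a neighborhood $U$ of $C_j$ such that $A \leq -\delta^2$
whenever $r \leq r'$ and $x \in U$.
In this region, \eqref{eq:causal} with a covector of length $r\delta$ opposite to $\dot x$
gives
\[
  \dot r/r \;\leq\; -\delta\,|\dot x|
\]
Since $\gamma$ is complete, all points $x$ close enough to $C_j$ are farther than
$\delta^{-1}\log(r'/r_{\min})$ from the complement of $U$.
Consider a future directed causal curve that starts over such a point, with $r < r'$.
It keeps $r < r'$ while it is over $U$, and it can leave $U$ only with $r < r_{\min}$.
So it does not reach $\I$, and $R(x) \geq r'$.
Together with $R \leq r_\ast$ this gives $R \to r_j$.
\end{proof}

\begin{lemma}[The horizon is nowhere Killing]\label{lem:nk}
No nonempty open subset of $\Hor$ is a Killing horizon.
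\end{lemma}
\begin{proof}
Suppose otherwise. A Lipschitz graph that is a smooth hypersurface is a smooth graph.
So $R$ is smooth on a connected open set $U \subset \Sigma$,
and $\Lie_Y h = 0$ there, by Lemma \ref{lem:null}.
Since $X=0$, the vector field $-Y$ is the $h$-gradient of $R$, hence $\Hess_h R = 0$.
This has two consequences. First, $\Delta R = 0$.
Second, $|dR|_h^2$ is constant, and by the null condition it equals $-A(R(x),x)$.
Thus $K = \mathrm{const} - R^2 + 2m/R$ on $U$, and
\[
  0 \;=\; \Delta K \;=\; (-2 + 4m/R^3)\,|dR|^2
\]
The first factor is negative, because $R^3 \geq r_{\min}^3 > 2m$.
So $R$ and $K$ are constant on $U$. Being harmonic, $K$ is constant on $\Sigma$.
But the $\kappa_j$ are not all equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=0$ and $\kappa_j = 2\pi T_j$.
Lemmas \ref{lem:gamma} and \ref{lem:einstein} give the solution, and (a) is
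\eqref{eq:kottler}. Claims (b), (c), (d) are Lemmas \ref{lem:graph}, \ref{lem:nk},
\ref{lem:heat} respectively.
\end{proof}

\section{The funnel with two reservoirs}\label{sec:two}

Let $\overline\Sigma = [0,L] \times \R/2\pi\Z$ with conformal coordinates $(\xi,\phi)$.
Let $C_1 = \{\xi = 0\}$ be the hot end, meaning $\kappa_1 > \kappa_2$. Then
\[
  K = -\kappa_1^2 + c\,\xi \qquad\quad
  c = (\kappa_1^2 - \kappa_2^2)/L \qquad\quad
  Q := Q_1 = c/8
\]
By uniqueness, $\gamma$ is rotationally symmetric. We write
\[
  \gamma \;=\; ds^2 + a(s)^2 d\phi^2 \qquad\quad ds = a\,d\xi \qquad\quad s \in \R
\]
and use a prime for $d/ds$. Then $K' = c/a$, and $a \to \infty$ at both ends since
$\gamma$ is comparable to $\gamma_0$.
The function $\beta = a'/a$ satisfies $\beta' = -K - \beta^2 \leq \kappa_1^2 - \beta^2$
on all of $\R$. This forces $|\beta| \leq \kappa_1$, since otherwise $\beta$ would blow up
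in one direction.

Set $F(u,s) = A(e^u,s)$, so that $F_u > 0$ and $F_s = c/a$.
The graph $r = e^{u(s)}$ is null iff $u'^2 + F(u,s) = 0$.

\begin{lemma}[The horizon is smooth]\label{lem:smooth}
The function in Lemma \ref{lem:graph} is $R = e^{u(s)}$, where $u$ is smooth and
$p = -u'$ is positive.
\end{lemma}
\begin{proof}
Along a $C^1$ solution of $u' = -\sqrt{-F(u,s)}$, the function $p^2 = -F$ is $C^1$, with
\begin{equation}\label{eq:p}
  (p^2)' \;=\; F_u\,p - c/a
\end{equation}
So $p^2$ has negative derivative wherever it vanishes.

Let $u_n$ be the solution with $u_n(n) = \log r_2$, followed towards $s = -\infty$.
It starts in the region $F<0$, and by \eqref{eq:p} it does not reach $F=0$.
So it exists on $(-\infty,n]$, with $\log r_2 \leq u_n \leq \log r_1$.
The $u_n$ increase with $n$ and are uniformly Lipschitz.
Their limit $u$ is a $C^1$ solution on $\R$.
The nonnegative function $p^2$ cannot have a zero with negative derivative.
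Hence $p>0$, and $u$ is smooth.

Put $f = \log r - u(s)$. Lemma \ref{lem:causal} with $\alpha = r\,du$ gives
\[
  \dot f \;\leq\; \tfrac{1}{2r}\big(F(u+f,s) - F(u,s)\big)\,\dot v
\]
on future directed causal curves.
A curve that starts with $f<0$ keeps $f<0$, so $r$ stays bounded.
From a point with $f>0$, follow the null curve with $\dot v = 1$ for which equality holds.
Along it $\dot f \geq (r^2 - e^{2u})/2r = e^u \sinh f \geq r_2 f$.
So it enters the region $r > r_1$, which lies in $D$. Therefore $R = e^u$.
\end{proof}

\begin{theorem}[Generators and entropy]\label{thm:two}
For the funnel with two reservoirs, and every $m \geq 0$:
\begin{itemize}
\item[(a)] Each generator of $\Hor$ tends to the hot end as $v \to -\infty$
and to the cold end as $v \to +\infty$.
\item[(b)] Each generator is future complete and past incomplete.
At its past end, the curvature is unbounded in a parallel frame.
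\item[(c)] The expansion $\theta$ of $\ell$ is positive, and over a section
$v = \mathrm{const}$,
\[
  \frac14 \int \theta\; d\mathrm{Area} \;=\; \frac{Q}{T_2} - \frac{Q}{T_1}
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:null} we have $Y = (p/R)\,\p_s$, whose coefficient is positive and bounded.
This gives (a).

Since $R \to r_j$ and $p^2 = -A(R,s)$, we have $p \to 0$ at both ends. Hence
\[
  k \;=\; \tfrac12 \p_r A - p^2/R \;\to\; 2\pi T_j \;>\; 0
\]
An affine parameter $\lambda$ satisfies $d\lambda/dv = \exp \int k\,dv$.
So its range is bounded in the past and unbounded in the future.
The generator lies in a totally geodesic hypersurface $\phi = \mathrm{const}$,
whose unit normal $E$ is parallel along it.
The Killing field $\p_\phi = JE$, with $J = Ra$, is a Jacobi field. Thus
$d^2J/d\lambda^2 = -\mathcal{R} J$, where $\mathcal{R}$ is a component of the curvature
in a parallel frame. At the past end, $J \to \infty$ within finite $\lambda$.
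So $\mathcal{R}$ is unbounded there, which proves (b).

In the affine normalization, the Raychaudhuri equation says that the $\lambda$-derivative
of the expansion is minus the squared norm of the null second fundamental form.
A negative expansion would diverge at a finite future $\lambda$.
This is impossible, as $\Hor$ is smooth and its generators are future complete.
If the expansion vanished at one point, then it would vanish from there on,
and so would the second fundamental form.
Then $J$ would be constant from there on, but $J \to \infty$ at the cold end.
Hence $\theta > 0$.

Set $y = ap$. We have $\theta = \dv_h Y = (Ry)'/(R^2 a)$, so the integral of $\theta$
is the total change of $2\pi Ry$. By \eqref{eq:p},
\[
  y' \;=\; \tfrac12 a\,(B - c/y)
  \qquad\text{with}\qquad
  B \;=\; F_u + 2\beta p \;\to\; 4\pi T_j r_j
\]
We claim that $y \to y_j := c/(4\pi T_j r_j)$ on the $j$-th end.
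Given $0 < \eps < y_j$, there is $\delta > 0$ such that, far out on this end,
\[
  y \geq y_j + \eps \;\Rightarrow\; y' \geq \delta a
  \qquad\qquad
  y \leq y_j - \eps \;\Rightarrow\; y' \leq -\delta a
\]
As $s \to -\infty$, these inequalities drive $y$ into the interval $|y - y_1| \leq \eps$
and keep it there.
As $s \to +\infty$, a solution outside the interval $|y - y_2| \leq \eps$ stays outside.
Below the interval, $y$ would become negative.
Above it we would have $p' = y'/a - \beta p \geq \delta - \kappa_1 p$,
contradicting $p \to 0$. This proves the claim.
Hence $2\pi Ry \to c/(2T_j) = 4Q/T_j$, and (c) follows.
\end{proof}

\begin{remark}
In the fluid limit, FMS \cite[(3.32)]{fms} find the heat flux
$9\,\mathcal{T}^3(\mathcal{T}_1 - \mathcal{T}_2)/16I$,
where $\mathcal{T} = 4\pi T/3$ and $I = \int a''a^{-2}\,ds$.
For our solutions $I = -\int_0^L K\,d\xi = L(\kappa_1^2 + \kappa_2^2)/2$.
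As $r_0 = (2m)^{1/3} \to \infty$ we have
$\mathcal{T}_j = r_0 + \kappa_j^4/(9r_0^3) + O(r_0^{-5})$.
So their expression tends to $(\kappa_1^2 - \kappa_2^2)/8L$, which is our $Q$.
\end{remark}

\section{The funnel with one boundary black hole}\label{sec:one}

We now take $X \neq 0$. Fix $m = \frac12$ and $0<V<1$, and abbreviate $C = V^2$.
In this section a prime denotes the derivative of a function of one variable.

\begin{lemma}[The profile]\label{lem:profile}
There is a real analytic $G : \R \to (C,\infty)$ with
\begin{equation}\label{eq:G}
  G\,G''' = 6\,(G - C) \qquad\quad G(0) = 1 \qquad\quad G',\,G'',\,G''' > 0
\end{equation}
such that $G - C$ and all its derivatives decay exponentially at $-\infty$.
As $C$ ranges over $(0,1)$, the number $G'(0)/(3\sqrt{1-C})$ takes every value in $(0,1)$.
\end{lemma}
\begin{proof}
Consider $\hat G \hat G''' = 6(\hat G - 1)$ as a system for $(\hat G,\hat G',\hat G'')$.
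At the equilibrium $(1,0,0)$, the eigenvalues are the cube roots of $6$.
So the unstable manifold is a curve, tangent to $(1,6^{1/3},6^{2/3})$.
Take the branch on which $\hat G - 1$, $\hat G'$, $\hat G''$ are initially positive.
They remain positive because $0 < \hat G''' < 6$ while $\hat G > 1$,
and the same bound shows that the solution is global.
As $t \to +\infty$ we get $\hat G \to \infty$ and $\hat G''' \to 6$,
hence $\hat G \sim t^3$ and $\hat G' \sim 3t^2$.

Define $t_C$ by $\hat G(t_C) = 1/C$, and set $G(\mu) = C\,\hat G(t_C + C^{-1/3}\mu)$.
This solves \eqref{eq:G}.
The number $G'(0) = C^{2/3}\hat G'(t_C)$ is continuous in $C$.
It tends to $3$ as $C \to 0$, and it is $O(1-C)$ as $C \to 1$.
\end{proof}

\begin{definition}[Wind data]\label{def:wind}
On $\Sigma = \R_\mu \times \R/2\pi\Z$ set
\[
  \gamma \;=\; G^{-1}d\mu^2 + G\,d\phi^2 \qquad\quad X \;=\; G\,\p_\mu
\]
and let $\I_0 = \I \cap \{\mu < 0\}$.
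\end{definition}

These are stationary data. Indeed, with $d\xi = d\mu/G$ we have
$\gamma = G\,(d\xi^2 + d\phi^2)$ and $X = \p_\xi$, so $X$ is conformal.
Also $K = -G''/2$ and $\dv X = G'$, so that $\Delta K = -\frac12(GG''')' = -3G'$,
which is \eqref{eq:rt}. For $C=0$ the function $G$ would be a cubic polynomial,
and \eqref{eq:g} would be a C-metric, as used in \cite{hmrc}.

With $z = 1/r$ we have $z^2A = 1 + G - P$, where
\[
  P(\mu,z) \;=\; G + G'z + \tfrac12 G''z^2 + z^3
\]
By \eqref{eq:G}, for $z \geq 0$,
\begin{equation}\label{eq:P}
  P_z \;\geq\; G' \;>\; 0 \qquad\qquad P_\mu - P_z \;=\; -3Cz^2/G
\end{equation}
By Lemma \ref{lem:null}, the graph $z = Z(\mu)$ is null iff $G\,(1+Z')^2 = P(\mu,Z) - 1$.

\begin{lemma}[The null graph through the boundary horizon]\label{lem:Z}
There is a $C^1$ solution $Z$ on $(-\infty,0]$ to
\[
  Z' = \sigma - 1 \qquad\quad \sigma = \sqrt{(P(\mu,Z) - 1)/G} \qquad\quad Z(0) = 0
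\]
For $\mu<0$ it is real analytic, with $0<Z<1$ and $0<\sigma<1$.
It tends to $1$ at $-\infty$.
\end{lemma}
\begin{proof}
Along a $C^1$ solution, $w = P(\mu,Z) - 1 = G\sigma^2$ is $C^1$, and
$w' = P_z\sigma - 3CZ^2/G$ by \eqref{eq:P}. If $Z>0$ this gives
\begin{equation}\label{eq:signs}
\begin{aligned}
  \sigma = 0 &\quad\Rightarrow\quad w' < 0\\
  \sigma = 1 &\quad\Rightarrow\quad (w - G)' = G''Z + 3Z^2(1 - C/G) > 0
\end{aligned}
\end{equation}
Let $Z_\eps$ be the solution with $Z_\eps(0) = \eps$, followed towards $-\infty$.
For small $\eps>0$ it starts with $0<\sigma<1$, and by \eqref{eq:signs} this persists.
So $Z_\eps \geq \eps$. Also $Z_\eps^3 \leq P - G < 1$, because $\sigma<1$.
Hence $Z_\eps$ exists on $(-\infty,0]$.

The $Z_\eps$ are uniformly Lipschitz and decrease as $\eps \downarrow 0$.
Their limit $Z$ is a $C^1$ solution with $Z(0)=0$ and $0 \leq \sigma \leq 1$.
For $\mu<0$ we have $P(\mu,Z) \geq 1 > P(\mu,0)$, so $Z>0$.
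Then \eqref{eq:signs} excludes $\sigma = 0$ and $\sigma = 1$,
since $w$ and $w - G$ do not change sign. So $Z$ is real analytic and $Z<1$ there.
Being monotone, $Z$ has a limit $Z_\infty$ at $-\infty$.
Then $Z'$ has a limit too, which must be zero.
So $\sigma \to 1$, which reads $C - 1 + Z_\infty^3 = C$.
\end{proof}

\begin{theorem}[A plasma wind absorbed by a boundary black hole]\label{thm:one}
The spacetime of Definition \ref{def:wind} is real analytic,
up to and including its conformal boundary. Furthermore:
\begin{itemize}
\item[(a)] The region $\I_0$ is static and asymptotic to a flat cylinder.
It is the exterior of a boundary black hole, with future horizon $\mu=0$ and temperature
\[
  T_{\mathrm{bh}} \;=\; \frac{G'(0)}{4\pi\sqrt{1 - V^2}}
\]
\item[(b)] As $\mu \to -\infty$, the metric $g$ tends to a planar black brane
with rest temperature $T_\infty = 3/4\pi$, moving with speed $V$ towards the black hole.
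The flux of $\p_v$-energy into the black hole is $3V^2/8$ per unit of $v$.
\item[(c)] The event horizon is the graph $z = Z(\mu)$ over $\mu<0$.
It connects the horizon of the brane to that of the boundary black hole.
No open subset of it is a Killing horizon.
\item[(d)] As $V$ varies, $T_{\mathrm{bh}}/T_\infty$ takes every value in $(0,1)$.
\end{itemize}
\end{theorem}
\begin{proof}
For $\mu<0$, with $dt = dv + d\mu/(1-G)$,
\[
  b \;=\; -(1-G)\,dt^2 + \frac{d\mu^2}{G(1-G)} + G\,d\phi^2
\]
This tends to a flat metric at $-\infty$, where $\p_t = \p_v$ has norm $\sqrt{1-C}$.
At $\mu=0$ the Killing field $\p_v$ has a horizon with surface gravity $G'(0)/2$.
The future directed unit vector $U = \p_v + G\,\p_\mu$ crosses it towards $\mu>0$,
so it is a future horizon. Normalizing $\p_v$ at infinity gives (a).

As $\mu \to -\infty$, the coefficients of $z^2g$ converge with all derivatives,
locally uniformly in $z \geq 0$, to those for $G = C$.
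The limit has $A = r^2 - 1/r$ and flat $\gamma$.
It is the planar black brane with horizon $z=1$, temperature $3/4\pi$ and velocity $U$.
Since $b(U,\p_v) = -1$, its Lorentz factor relative to the static observers is
$(1-C)^{-1/2}$, so its speed is $V$.
Its stress tensor is $(3U \otimes U + b^{-1})/16\pi$, and $\det b = -1$ in the
coordinates $(v,\mu,\phi)$.
So its energy flux through a circle is $2\pi \cdot 3C/16\pi = 3C/8$.
The stress tensor of $g$ is stationary and conserved, so its flux does not depend on $\mu$.
This gives (b).

For $\mu<0$ put $f = z - Z(\mu)$, and let $D' = \{\mu<0,\; f<0\} \subset M$.
Since $Z(0)=0$, the boundary of $D'$ in $M$ is the graph of $Z$ over $\mu<0$.
Apply Lemma \ref{lem:causal} with $\alpha = -r^2dZ$ and multiply by $-z^2$, to get
\begin{equation}\label{eq:f}
  \dot f \;\geq\; \tfrac12\big(P(\mu,z) - P(\mu,Z)\big)\,\dot v
\end{equation}
Equality holds on the null curves with $\dot v = 1$ and $\dot x = G\sigma\,\p_\mu$.

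We show that $D = D'$. A causal curve with endpoint on $\I_0$ eventually lies in $D'$.
If it started outside $D'$, then there would be a last parameter at which it is on the graph.
Just after it, \eqref{eq:f} would give $|f|^{\displaystyle\cdot} \leq \mathrm{const}\,|f|$,
which by Gronwall's inequality contradicts $f<0$. Hence $D \subset D'$.
Conversely, start at a point of $D'$ with $\mu = \mu_0$, and follow a null curve
on which \eqref{eq:f} is an equality. Then $\mu$ increases, and
$\dot f \leq \frac12 G'(\mu_0) f$ by \eqref{eq:P}.
So $|f|$ grows exponentially. But $|f| < Z < 1$ as long as $z>0$.
Therefore $z$ reaches zero at finite $v$, at a point where $Z = |f| > 0$,
that is, on $\I_0$. Hence $D' \subset D$.

On the horizon, $Y = G\sigma\,\p_\mu$ and $h(\p_\phi,\p_\phi) = G/Z^2$.
Since $\sigma>0$, $G'>0$ and $Z'<0$, we have $(\Lie_Y h)(\p_\phi,\p_\phi) > 0$ everywhere.
With Lemmas \ref{lem:null} and \ref{lem:Z} this gives (c).
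Claim (d) is the last statement of Lemma \ref{lem:profile}.
\end{proof}

\appendix
\section{Review of Robinson-Trautman metrics}\label{app:rt}

We need one classical theorem, in its ingoing form.
It is due to Robinson and Trautman \cite{rt}.
The version with cosmological constant, for any constant $m$,
is in \cite[Chapter 28]{exact} and \cite[Chapter 19]{gp}.
Our signs are those of \cite[(12)--(14)]{dfr},
whose function $P^{-2}$ is a multiple of our $e^{\Phi}$.

\begin{theorem}[Robinson-Trautman]\label{thm:rt}
Let $\gamma_v = e^{\Phi(v,\cdot)}\gamma$ be a family of metrics on a surface,
with curvatures $K_v$ and Laplacians $\Delta_v$. If
$\Delta_v K_v + 6m\,\p_v\Phi = 0$, then
\[
  -\big(r^2 - r\,\p_v\Phi + K_v - 2m/r\big)\,dv^2 + 2\,dv\,dr + r^2\gamma_v
\]
satisfies $\Ric = -3g$.
\end{theorem}

The boundary stress tensor $\tau$ is that of \cite{bk}.
It is conserved, and it is a function of finitely many derivatives of $z^2g$ at $z=0$.
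If $\iota$ and $\mathrm{II}$ are the induced metric and the second fundamental form of
a level set of $r$, for the outward normal $n$, then
\[
  \tau \;=\; -\tfrac{1}{8\pi}\lim_{r \to \infty}
  r\,\big(\mathrm{II} - (\tr \mathrm{II})\,\iota + 2\iota - \mathrm{Ein}(\iota)\big)
\]
All components for RT metrics are listed in \cite[(17)]{dfr}.
We recompute the one that we use.

\begin{proof}[Proof of Lemma \ref{lem:einstein}]
Let $\varphi_v$ be the local flow of $X$, and substitute $x = \varphi_v(\tilde x)$ in
\eqref{eq:g}. Then $dx - X dv$ becomes $d\varphi_v(d\tilde x)$.
Since $\Lie_X\gamma = (\dv X)\gamma$, we have $\varphi_v^\ast\gamma = e^\Phi\gamma$ with
$\p_v\Phi = (\dv X)\circ\varphi_v$.
So \eqref{eq:g} and \eqref{eq:rt} become the metric and the equation in
Theorem \ref{thm:rt}.

Let $X=0$, and let $e$ be tangent to $\Sigma$.
The metric $\iota = -A\,dv^2 + r^2\gamma$ is even in $v$,
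so only $\mathrm{II}$ contributes to $\tau(\p_v,e)$.
The Killing field $\p_v$ is dual to $\zeta = dr - A\,dv$,
and $n = A^{-1/2}(\p_v + A\,\p_r)$. Hence
\[
  \mathrm{II}(\p_v,e) \;=\; -g(n,\nabla^g_e \p_v) \;=\; -\tfrac12\,d\zeta(e,n)
  \;=\; \tfrac12 A^{-1/2}\,e(K)
\]
Since $rA^{-1/2} \to 1$, the energy current is
$\gamma(q,e) = -\tau(\p_v,e) = e(K)/16\pi$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{am} P. Aviles, R. McOwen,
Conformal deformations of complete manifolds with negative curvature,
J. Differential Geom. 21 (1985).

\bibitem{bs} I. Bakas, K. Skenderis,
Non-equilibrium dynamics and $AdS_4$ Robinson-Trautman, arXiv:1404.4824.

\bibitem{bsw} I. Bakas, K. Skenderis, B. Withers,
Self-similar equilibration of strongly interacting systems from holography,
Phys. Rev. D 93 (2016).

\bibitem{bk} V. Balasubramanian, P. Kraus,
A stress tensor for anti-de Sitter gravity, Commun. Math. Phys. 208 (1999).

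\bibitem{dfr} G. Bernardi de Freitas, H. S. Reall,
Algebraically special solutions in AdS/CFT, arXiv:1403.3537.

\bibitem{bhmr} S. Bhattacharyya, V. E. Hubeny, S. Minwalla, M. Rangamani,
Nonlinear fluid dynamics from gravity, JHEP 02 (2008) 045.

\bibitem{cpps} L. Ciambelli, A. C. Petkou, P. M. Petropoulos, K. Siampos,
The Robinson-Trautman spacetime and its holographic fluid, arXiv:1707.02995.

\bibitem{em} R. Emparan, M. Mart\'inez, Black string flow, arXiv:1307.2276.

\bibitem{fw} P. Figueras, T. Wiseman,
Stationary holographic plasma quenches and numerical methods for non-Killing horizons,
arXiv:1212.4498.

\bibitem{fm} S. Fischetti, D. Marolf,
Flowing funnels: heat sources for field theories and the $AdS_3$ dual of $CFT_2$
Hawking radiation, Class. Quantum Grav. 29 (2012) 105004.

\bibitem{fms} S. Fischetti, D. Marolf, J. E. Santos,
AdS flowing black funnels: stationary AdS black holes with non-Killing horizons
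and heat transport in the dual CFT, arXiv:1212.4820.

\bibitem{gp} J. B. Griffiths, J. Podolsk\'y,
Exact Space-Times in Einstein's General Relativity, Cambridge University Press (2009).

\bibitem{hawking} S. W. Hawking,
Black holes in general relativity, Commun. Math. Phys. 25 (1972).

\bibitem{hp} C. Hoenselaers, Z. Perj\'es,
Remarks on the Robinson-Trautman solutions, Class. Quantum Grav. 10 (1993).

\bibitem{hmr} V. E. Hubeny, D. Marolf, M. Rangamani,
Hawking radiation in large $N$ strongly-coupled field theories, arXiv:0908.2270.

\bibitem{hmrc} V. E. Hubeny, D. Marolf, M. Rangamani,
Black funnels and droplets from the AdS C-metrics, Class. Quantum Grav. 27 (2010).

\bibitem{lsw} D. Licht, R. Suzuki, B. Way,
The large $D$ effective theory of black strings in AdS, arXiv:2211.04333.

\bibitem{mrw} D. Marolf, M. Rangamani, T. Wiseman,
Holographic thermal field theory on curved spacetimes, arXiv:1312.0612.

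\bibitem{nt} W. Natorf, J. Tafel,
Symmetries of the Robinson-Trautman equation, arXiv:gr-qc/0606013.

\bibitem{rt} I. Robinson, A. Trautman,
Some spherical gravitational waves in general relativity,
Proc. R. Soc. Lond. A 265 (1962).

\bibitem{santos} J. E. Santos,
To go or not to go with the flow: Hawking radiation at strong coupling,
JHEP 06 (2020) 104.

\bibitem{exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt,
Exact Solutions of Einstein's Field Equations, 2nd edition,
Cambridge University Press (2003).

\end{thebibliography}
\end{document}
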